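\documentclass[12pt]{article}
\usepackage{amsfonts}
\usepackage{amsmath}

\title{The exactly solvable rotations and pulsations\\ of $U(1)$ invariant membranes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Static $U(1)$ invariant membranes in $D=2N+1$ Minkowski space are known to be exactly
solvable. We settle the corresponding problem for rigidly rotating and pulsating membranes,
for every $N$ and arbitrary positive $U(1)$ weights. The reduced equations are Liouville
integrable, with rational integrals, in precisely three cases: the membrane is static; all
weights and all frequencies coincide; or the weights are in the ratio $1:2$ and the
frequencies in the ratio $1:\sqrt2$. In the second case the general solution is expressed
through Weierstrass functions. It contains the known $D=5$ tori and, for $D\ge 9$, smooth
spinning tori whose frequency at fixed energy is unbounded.
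\end{abstract}

\section{Introduction}

Exact solutions of the membrane equations are rare, and most of them rest on symmetry.
Hoppe's $U(1)$ ansatz \cite{H} leaves a nonlinear system in two variables.
Trzetrzelewski and Zheltukhin \cite{TZ} found its general static solution in any dimension
$D=2N+1$, together with a contracting and a spinning torus in $D=5$. These tori were
characterized in \cite{ZT}, and $p$-brane analogues were built in \cite{Z}. Rotating $D=5$
profiles had been reduced to elliptic integrals in \cite{H}. In higher dimensions one knows
spinning tori with constant radii and rotating minimal surfaces of spheres
\cite{HN,AFP,AHT,BRR}. A membrane with two Killing vectors is governed in general by a
geodesic equation, and such symmetries were classified for $D=4$ in \cite{KKI}. To our
knowledge it has not been determined how far the solvability found in \cite{TZ} extends
beyond the static case.

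Here we answer this question for all $N$, for arbitrary positive weights of the $U(1)$
action, and for every one-parameter group of isometries of the reduced problem. The three
families of \cite{TZ} are all invariant under such groups. We show that there are exactly
two integrable non-static cases. One is solved in closed form by elliptic functions. The
other is an isolated resonance, present from $D=9$ on, which leads to the $1:6:8$ quartic
potential of Ramani, Dorizzi and Grammaticos \cite{RDG}. All remaining cases are proved to
be non-integrable, even when integrals are required only on the physical constraint surface.
That part of the proof combines the Morales--Ramis theorem \cite{MR}, a limiting argument of
Ziglin's type \cite{Zig}, and the method of Maciejewski and Przybylska \cite{MP} of using
several straight-line solutions at once. It is completed by an arithmetic argument based on
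the integrality of the weights.

\section{The membrane dynamics}

\subsection{$U(1)$ invariant membranes with a second symmetry}

We use the signature $(+,-,\ldots,-)$ and the ansatz
\begin{equation}\label{ans}
x^0=t,\qquad x_{2a-1}+ix_{2a}=m_a\,e^{ik_a\sigma^2},\qquad a=1,\ldots,N .
\end{equation}
Here $t$ and the real vector $m=(m_1,\ldots,m_N)$ are independent of $\sigma^2$, and
$K=\mathrm{diag}(k_1,\ldots,k_N)$ has positive integer entries. The ansatz of \cite{H,TZ}
is $K=1$. Let $\gamma_{\alpha\beta}$ be the metric of the sheet $(t,m)$ in
$\mathbb{R}^{1,N}$, and put $\varrho=|Km|$. The world-volume metric is
$\gamma_{\alpha\beta}\,d\xi^\alpha d\xi^\beta-\varrho^2(d\sigma^2)^2$, so the membrane
equations $\Box x^\mu=0$ read
\begin{equation}\label{pde}
\partial_\alpha\big(\varrho\sqrt{|\gamma|}\gamma^{\alpha\beta}\partial_\beta t\big)=0,
\qquad
\partial_\alpha\big(\varrho\sqrt{|\gamma|}\gamma^{\alpha\beta}\partial_\beta m\big)
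+\frac{\sqrt{|\gamma|}}{\varrho}\,K^2m=0 .
\end{equation}

A Killing field of $\mathbb{R}^{1,N}$ that preserves $\varrho$ is tangent to the line
$m=0$, so it contains no boosts and no spatial translations. It therefore generates
\begin{equation}\label{group}
(t,m)\to(t+\varepsilon\theta,\;e^{\theta\Omega}m),\qquad
\Omega^T=-\Omega,\quad [\Omega,K]=0,\quad (\varepsilon,\Omega)\neq(0,0).
\end{equation}
An invariant membrane is static if $\Omega=0$, and it rotates rigidly if
$\varepsilon\ne0$, $\Omega\neq0$. If $\varepsilon=0$ it has a second spatial symmetry and
pulsates.

Throughout we work where the orbits of (\ref{group}) are not null. An invariant sheet is
then swept out by a curve orthogonal to the orbits,
\begin{equation}\label{sheet}
t=t_0(s)+\varepsilon\theta,\qquad m=e^{\theta\Omega}q(s),\qquad \gamma_{\theta s}=0,
\qquad \gamma_{\theta\theta}=f:=\varepsilon^2-|\Omega q|^2 .
\end{equation}
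Since the sheet is timelike, we may normalize $s$ by $\gamma_{ss}=-\varrho^2f$. Then
\[
\varrho\sqrt{|\gamma|}\gamma^{ss}=-\mathrm{sgn}f,\qquad
\varrho\sqrt{|\gamma|}\gamma^{\theta\theta}=\varrho^2\,\mathrm{sgn}f,\qquad
\sqrt{|\gamma|}/\varrho=|f| .
\]
The first of Eqns.~(\ref{pde}) gives $t_0=Es$ up to a constant, where $E$ is an integration
constant. The second gives $q''=fK^2q+\varrho^2\Omega^2q$, with primes denoting $d/ds$.
In other words
\begin{equation}\label{ode}
q'=p,\qquad p'=\tfrac12\nabla V,\qquad V=|Kq|^2\big(\varepsilon^2-|\Omega q|^2\big).
\end{equation}
The conditions on $\gamma_{ss}$ and $\gamma_{\theta s}$ become the constraints
\begin{equation}\label{con}
C_1:=p^2-E^2-V=0,\qquad C_2:=p\cdot\Omega q-\varepsilon E=0 .
\end{equation}
Conversely, a real solution of (\ref{ode}), (\ref{con}) defines a smooth timelike solution
of (\ref{pde}) wherever $V\neq0$. This is the form which the geodesic reduction \cite{KKI}
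takes in our setting.

\subsection{The solvability criterion}

Let $M_\varepsilon$ be the set of $(q,p,E)\in\mathbb{C}^{2N+1}$ with $C_1=C_2=0$ and
$V\ne0$. Scalar products and squares are extended bilinearly. We use the canonical bracket
in $(q,p)$ and treat $E$ as a parameter, so that $\{C_1,C_2\}=0$. The constraint $C_1$
generates the evolution in $s$, and $C_2$ generates the rotation $e^{\theta\Omega}$. Both
flows merely move the initial point along the same sheet.

An {\it integral} is a rational function on $M_\varepsilon$ that is constant along both
flows. The bracket of two integrals does not depend on how they are extended off
$M_\varepsilon$. The invariant sheets depend on $2N-2$ parameters: the $2N-1$ coordinates
on $M_\varepsilon$ and the initial time, less the two flows. Accordingly, the motion
(\ref{group}) is called {\it integrable} if there are $N-1$ functionally independent
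integrals in involution. Our main result is the following.

\medskip\noindent{\it The motion (\ref{group}) is integrable if and only if one of these
conditions holds, where $k,\omega>0$:}
\begin{itemize}
\item[(A)] $\Omega=0$;
\item[(B)] $K=k\cdot1$ {\it and} $\Omega^2=-\omega^2\cdot 1$;
\item[(C)] {\it $\mathbb{R}^N=X\oplus Y$ with $X,Y\neq0$, where
$K=k$, $\Omega^2=-\omega^2$ on $X$ and $K=2k$, $\Omega^2=-2\omega^2$ on $Y$.}
\end{itemize}

Sufficiency is proved in Section 3 and necessity in Section 4. In (B) and (C) the
antisymmetric matrix $\Omega$ is invertible, so $N$ is even. Thus for $D=3,7,11,\ldots$
the static motion is the only integrable one. Solutions of the $D=9$ systems can of course
be embedded in $D=11$.

\section{Solvable motions}

\subsection{General static and elliptic solutions}

In case (A) we have $E=0$ and Eqns.~(\ref{ode}) are linear. Their general solution subject
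to (\ref{con}) is
\[
q_a=A_ae^{\varepsilon k_as}+B_ae^{-\varepsilon k_as},\qquad \sum_a k_a^2A_aB_a=0 .
\]
For $K=1$ this is the solution of \cite{TZ}. The functions
$p_a^2-\varepsilon^2k_a^2q_a^2$ sum to zero, and any $N-1$ of them are independent
commuting integrals.

In case (B) we may set $k=1$ by rescaling $\sigma^2$. With $u=q^2$, Eqn.~(\ref{ode}) is
\begin{equation}\label{central}
q''=(\varepsilon^2-2\omega^2u)\,q .
\end{equation}
The force is central, so $q=e_1\,\mathrm{Re}\,Z+e_2\,\mathrm{Im}\,Z$ for a constant
orthonormal pair $e_1,e_2$ and a complex function $Z(s)$. The quantity
$L=\mathrm{Im}(\bar ZZ')$ is conserved, and we orient the pair so that $L\ge0$. Put
$c=e_2\cdot\Omega e_1/\omega\in[-1,1]$. The constraints (\ref{con}) turn into
\begin{equation}\label{cubic}
\varepsilon E=\omega cL,\qquad u'^{\,2}=4P(u),\qquad
P(u)=-\omega^2u^3+\varepsilon^2u^2+E^2u-L^2 .
\end{equation}

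Let $L>0$. Then $P(0)<0$, so $P$ has a root $u_0<0$, and a real motion oscillates between
two positive roots $u_-\le u_+$. If $u_-=u_+$, then $Z=\sqrt u\,e^{iLs/u}$. Otherwise,
measuring $s$ from a maximum of $u$, we obtain
\[
\omega^2u=\tfrac13\varepsilon^2-\wp(s+z_0),
\]
\[
g_2=\tfrac43\varepsilon^4+4\omega^2E^2,\qquad
g_3=4\omega^4L^2-\tfrac43\varepsilon^2\omega^2E^2-\tfrac8{27}\varepsilon^6 .
\]
Here $g_2,g_3$ are the invariants of $\wp$, and $z_0$ is its imaginary half-period. Because
$P(0)=-L^2$, there is a point $z_1$ with $\wp(z_1)=\varepsilon^2/3$ and
$\wp'(z_1)=2i\omega^2L$. For $z=s+z_0$ the addition theorem gives
\[
\frac{Z'}{Z}=\frac{u'+2iL}{2u}=\frac12\,\frac{\wp'(z)-\wp'(z_1)}{\wp(z)-\wp(z_1)}
=\zeta(z+z_1)-\zeta(z)-\zeta(z_1).
\]
Integrating, and absorbing a constant phase in $e_1,e_2$, we find in terms of the
Weierstrass functions $\sigma$ and $\zeta$
\begin{equation}\label{gen}
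Z(s)=\sqrt{u_+}\;\frac{\sigma(s+z_0+z_1)\,\sigma(z_0)}{\sigma(s+z_0)\,\sigma(z_0+z_1)}\;
e^{-\zeta(z_1)s}.
\end{equation}
This is Hermite's solution of the Lam\'e equation, which is what (\ref{central}) has become.

If $L=0$, the motion is along a line. Then $\varepsilon E=0$, and
\begin{equation}\label{cn}
Z=Z_0\,\mathrm{cn}\Big(\kappa s,\frac{\omega Z_0}{\kappa}\Big),\qquad
\kappa^2=2\omega^2Z_0^2-\varepsilon^2,\qquad E^2=Z_0^2(\omega^2Z_0^2-\varepsilon^2).
\end{equation}
Together with (\ref{sheet}), these formulas give the general solution in case (B) for every
even $N$. For $N=2$, Eqn.~(\ref{cn}) reproduces the contracting torus of \cite{TZ} when
$\varepsilon=0$ and the spinning one when $E=0$. The $N=2$ solutions with $L>0$ are the
rotating profiles of \cite{H}.

The integrals are the usual ones of a central problem. Split $\mathbb{R}^N$, $N=2n$, into
$\Omega$-invariant orthogonal planes. Take the angular momenta $J_1,\ldots,J_n$ in these
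planes and the quadratic Casimirs of the chain $so(4)\subset\cdots\subset so(2n)$. These
$N-1$ {\it angular integrals} commute. They are independent, because each Casimir involves
one radial momentum not contained in the previous ones. They do not involve the momentum
conjugate to $|q|$, which can be used to solve $C_1=0$. For $\varepsilon\ne0$ the constraint
$C_2=0$ only fixes $E$, so they remain independent on $M_\varepsilon$. For $\varepsilon=0$
it imposes one linear relation on the $J_i$, and $E$ replaces the lost integral.

\subsection{Pulsating and spinning tori}

A zero of $f$ reached at finite $s$ is a true singularity of the membrane. Indeed, a smooth
timelike sheet has invariant coordinates $(\theta,r)$ with $\det\gamma\neq0$. In them
$ds=\sqrt{|\gamma|}\,dr/(\varrho|f|)$, and this diverges at a zero of the smooth function
$f$.

In case (B), $f$ vanishes at $u=\varepsilon^2/\omega^2$, and (\ref{cubic}) gives
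\[
P(0)=-L^2,\qquad P(\varepsilon^2/\omega^2)=-L^2(1-c^2).
\]
Hence $V$ has no zeros along the solution if $L>0$ and $|c|<1$. If $L>0$ and $|c|=1$, then
$\varepsilon\neq0$ and $\varepsilon^2/\omega^2$ is one of the turning points $u_\pm$. If
$L=0$, the solution (\ref{cn}) reaches $f=0$ as well. So {\it the solution is regular for
all $s$ exactly when $L>0$ and $|c|<1$}. For $N=2$ one always has $|c|=1$, so regularity
requires $D\geq9$.

For $\varepsilon=0$ the regular solutions have $c=0$ and $t=Es$ with $E\neq0$, and $\theta$
has period $2\pi/\omega$. They are tori whose radius $\sqrt u$ oscillates forever between
$\sqrt{u_-}$ and $\sqrt{u_+}$ without collapsing.

For $\varepsilon=1$ the profile at $t=0$ is $m(s)=e^{-Es\Omega}q(s)$. Take a regular
solution with $u_-<u_+$. Denote by $s_0$ the period of $u$ and by $\Phi$ the increment of
$\arg Z$ over this period. The profile closes after $n$ periods if and only if the rotation
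by $n\Phi$ in the plane of $e_1,e_2$ agrees on that plane with
\[
e^{nEs_0\Omega}=\cos(n\omega Es_0)+\omega^{-1}\Omega\,\sin(n\omega Es_0).
\]
Since $|c|<1$, the vector $\Omega e_1$ is not in the plane, and the sine has to vanish.
Therefore the membrane is a smooth immersed spinning torus if and only if $\Phi/\pi$ and
$\omega Es_0/\pi$ are both rational.

Infinitely many such tori occur already for $c=E=0$. Scale $q$ so that $\omega=1$. Then
\[
P=u^2(1-u)-L^2,\qquad 0<L^2<\tfrac4{27},\qquad
\Phi=\int_{u_-}^{u_+}\frac{L\,du}{u\sqrt P}.
\]
As $L^2\to4/27$, the roots $u_\pm$ merge at $2/3$, where $P''=-2$, and
$\Phi\to\pi/\sqrt3$. As $L\to0$, we have $u_-/L\to1$, $u_0/L\to-1$ and $u_+\to1$. The range
$u>1/2$ then contributes $O(L)$. In the remaining range the substitution $u=u_-v$ and
dominated convergence give $\Phi\to\int_1^\infty dv/(v\sqrt{v^2-1})=\pi/2$. By continuity,
each reduced fraction $j/n$ between $1/4$ and $1/(2\sqrt3)$ yields a torus with
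$\Phi=2\pi j/n$, whose profile has $n$ lobes.

We compare these tori with the critical frequency $\omega^2\le1/\pi$ of the $D=5$ torus in
\cite{TZ}. The energy is fixed there by the gauge $\mathcal{P}_0=1$,
$\sigma^1\in[0,2\pi]$. For $E=0$ the energy density with respect to $s$ is
$\varrho\sqrt{|\gamma|}\gamma^{\theta\theta}=u$, so $d\sigma^1=u\,ds$. Restoring $\omega$,
and using $u_-+u_+=1-u_0>u_+-u_0$ for the scaled roots, we get
\[
2\pi\omega^2=n\int_{u_-}^{u_+}\frac{u\,du}{\sqrt P}
\ge\frac{n\pi\,(u_-+u_+)}{2\sqrt{u_+-u_0}}>\frac{n\pi}{2}.
\]
Thus $\omega^2>n/4$, and at fixed energy the frequency of the smooth tori is unbounded.

\subsection{The exceptional case}

In case (C) write $q=(x,y)\in X\oplus Y$ and rescale so that $k=\omega=1$. Below $x^2$ and
$y^2$ denote squared lengths. The potential is
\[
V=(x^2+4y^2)(\varepsilon^2-x^2-2y^2)=\varepsilon^2(x^2+4y^2)-(x^4+6x^2y^2+8y^4).
\]
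For scalar $x,y$ this is the integrable potential of \cite{RDG}; its extensions by
centrifugal terms are reviewed in \cite{Hie}. We verify the vector version directly. The
equations of motion are
\[
x''=(\varepsilon^2-2x^2-6y^2)\,x,\qquad y''=(4\varepsilon^2-6x^2-16y^2)\,y .
\]
Introduce the scalar $A$ and the vector $B\in Y$ by
\[
A=x'^{\,2}+x^2(x^2+2y^2-\varepsilon^2),\qquad B=x^2\,y'-2(x\cdot x')\,y .
\]
Differentiation gives
\begin{align*}
A'&=4x^2(y\cdot y')-8y^2(x\cdot x')=4\,y\cdot B,\\
B'&=x^2y''-2(x'^{\,2}+x\cdot x'')\,y=-2A\,y .
\end{align*}
Consequently
\begin{equation}\label{I}
I=A^2+2B^2
\end{equation}
is conserved. It is invariant under $SO(X)\times SO(Y)$, so it commutes with the $N-2$
angular integrals of $X$ and $Y$. These are independent on $M_\varepsilon$ as in
Section 3.1, with $E$ again replacing one of them if $\varepsilon=0$.

To see that $I$ is independent of them, fix $q$, $E$ and all angular momenta. The momenta
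$\pi_x,\pi_y$ conjugate to $|x|,|y|$ still vary in $M_\varepsilon$ along a conic
$\pi_x^2+\pi_y^2=\mathrm{const}$. On this conic $I$ equals $\pi_x^4$ plus terms of degree at
most two, so it is not constant. This gives $N-1$ independent commuting integrals and
proves integrability in case (C). Together with $p^2-V$, the polynomial integrals above
also solve (\ref{ode}) by quadratures, by Liouville's theorem.

\section{Absence of other solvable motions}

From now on $\Omega\ne0$, so that $N\geq2$, and the motion is assumed to be integrable.

\subsection{Passage to $\varepsilon=0$}

We first show that integrability for some $\varepsilon\neq0$ implies integrability for
$\varepsilon=0$. Let $\mathcal{M}$ be the union of the $M_\varepsilon$ over
$\varepsilon\in\mathbb{C}$, with $\varepsilon$ as an additional coordinate. Fix
$(q,\varepsilon)$ with $V\ne0$. Then $C_2=0$ is a hyperplane in the space of $(p,E)$ whose
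normal is not null for the form $p^2-E^2$. Hence $C_1=0$ cuts out of it a smooth connected
quadric of dimension $N-1$. It follows that $\mathcal{M}$ is smooth and irreducible, and
that $M_0$ is a smooth irreducible hypersurface in it with local equation $\varepsilon=0$.

The map $(q,p,E)\to(\eta q,\eta^2p,\eta^2E)$ takes $M_\varepsilon$ to $M_{\eta\varepsilon}$
and multiplies the bracket by a constant. So the given integrals extend to rational
functions $F_1,\ldots,F_{N-1}$ on $\mathcal{M}$, which are independent commuting integrals
for each $\varepsilon\ne0$. After multiplication by powers of $\varepsilon$, each $F_i$ is
regular and nonzero at the generic point of $M_0$.

We now repeat the proof of Ziglin's lemma \cite{Zig}. Let $\nu\ge0$ be the order of
vanishing along $M_0$ of the nonzero form
\[
\Theta=d\varepsilon\wedge dF_1\wedge\cdots\wedge dF_{N-1}.
\]
If $\nu>0$, the restrictions of the $F_i$ to $M_0$ are algebraically dependent. Take a
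nonzero polynomial $Q$ of least degree with $Q(F)=0$ on $M_0$. By minimality, some
$\partial_jQ(F)$ is nonzero on $M_0$. The function $Q(F)$ vanishes along $M_0$ to a finite
order $l\ge1$. Replace $F_j$ by $\varepsilon^{-l}Q(F)$. The new functions are again
commuting integrals, regular at the generic point of $M_0$. The form $\Theta$ is multiplied
by $\varepsilon^{-l}\partial_jQ(F)$, so $\nu$ decreases by $l$.

After finitely many steps $\nu=0$, which means that the restrictions to $M_0$ are
independent. The identities $\{F_i,C_j\}=\{F_i,F_j\}=0$ hold on $M_0$ by continuity. Hence
we may assume $\varepsilon=0$.

\subsection{Straight-line solutions}

For $\varepsilon=0$ the Hamiltonian and the constraints are
\[
H=\tfrac12(p^2+W),\qquad W=|Kq|^2|\Omega q|^2,\qquad 2H=E^2,\qquad J:=p\cdot\Omega q=0 .
\]
The commuting symmetric matrices $K^2$ and $-\Omega^2$ split $\mathbb{R}^N$ into joint
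eigenspaces, which we call {\it blocks}. Different blocks carry different pairs
$(k^2,\omega^2)$, and each block is $\Omega$-invariant. If there is a single block, we are
in case (B).

Otherwise take two blocks with eigenvalues $(k_1^2,\omega_1^2)$ and $(k_2^2,\omega_2^2)$,
where $\omega_1>0$. Choose a real unit vector in each, and let $\Pi$ be the complex plane
they span. The phase space of $\Pi$ is invariant under the flow of $H$, and
$\Omega\Pi\perp\Pi$. In the corresponding coordinates $(x,y)$ on $\Pi$,
\begin{equation}\label{ab}
W=k_1^2\omega_1^2\,(x^2+ay^2)(x^2+by^2),\qquad
a=\frac{k_2^2}{k_1^2},\qquad b=\frac{\omega_2^2}{\omega_1^2}.
\end{equation}
Note that $a$ is the square of a nonzero rational number, $b\ge0$, and $(a,b)\neq(1,1)$.

Let $d\in\Pi$ satisfy $\nabla W(d)=\mu d$ and $W(d)\ne0$. Since $4W(d)=\mu d^2$, both $\mu$
and $d^2$ are nonzero. The Hessian of $W$ at $d$ has eigenvalue $3\mu$ along $d$. Write
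$\lambda\mu$ for its eigenvalue in the direction of $\Pi$ orthogonal to $d$. The curve
\[
\Gamma:\quad q=\varphi(s)\,d,\qquad \varphi'^{\,2}+\tfrac14\mu\varphi^4=1/d^2,\qquad
\varphi\ne0,\qquad E=1,
\]
is a trajectory in $M_0$. Its variation in the orthogonal direction obeys
\begin{equation}\label{nve}
\xi''=-\tfrac12\lambda\mu\,\varphi^2\,\xi .
\end{equation}

We use two results of Morales-Ruiz and Ramis \cite{MR}; see also Theorems 3.4 and 4.1 of
\cite{MP2}. First, suppose that a holomorphic Hamiltonian system with $n$ degrees of
freedom has $n$ independent commuting integrals, meromorphic near a non-constant
trajectory. Then the differential Galois group of the variational equations along this
trajectory has an abelian identity component. Second, Eqn.~(\ref{nve}) can have this
property only if $\lambda$ belongs to
\begin{equation}\label{Lambda}
\Lambda=\Big\{\frac{j^2-9}{72}\;:\;j\in\mathbb{N},\quad
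j\equiv\pm3,\ \pm4,\ 6\pmod{12}\Big\}.
\end{equation}
This is their table for degree four. It comes from Kimura's theorem \cite{Kim}: in the
variable $\mu d^2\varphi^4/4$, Eqn.~(\ref{nve}) is hypergeometric with exponent differences
$\frac14$, $\frac12$ and $\frac14\sqrt{1+8\lambda}$.

Our integrals are defined only on $J=0$, so we apply the first result on the slice
\[
\mathcal{S}=\{(q,p):\ J=0,\quad q\cdot\Omega d=0,\quad \Omega q\cdot\Omega d\neq0\}.
\]
It contains $\Gamma$, because $W(d)\ne0$ implies $(\Omega d)^2\ne0$. The bracket of $J$
with $q\cdot\Omega d$ is $\pm\Omega q\cdot\Omega d\neq0$. Hence $\mathcal{S}$ is symplectic,
of dimension $2N-2$, and transverse in $\{J=0\}$ to the rotation flow.

Near $\Gamma$ put $E=\sqrt{2H}$. The $F_i$ are rotation invariant, so they restrict to
$N-1$ independent meromorphic functions on $\mathcal{S}$. They commute with each other and
with $H$, since the correction terms in the Dirac bracket all contain a bracket with $J$.
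Near $\Gamma$ the phase space of $\Pi$ lies in $\mathcal{S}$, and the flow of
$H|_{\mathcal{S}}$ coincides on it with the original flow. Thus (\ref{nve}) is a subsystem
of the variational equations on $\mathcal{S}$, and its Galois group is a quotient of
theirs. We conclude that $\lambda\in\Lambda$ for every such $d$.

It remains to list the vectors $d$. Drop the constant factor in (\ref{ab}) and put $h=a+b$,
$r=ab$, so that $W=x^4+hx^2y^2+ry^4$. The two axes give
\begin{equation}\label{l12}
\lambda_1=\frac{a+b}{2},\qquad
\lambda_2=\frac12\Big(\frac1a+\frac1b\Big)\quad(\text{if }b>0).
\end{equation}
If $a\neq b$, $a\ne1$ and $b\neq1$, we may also take $x^2=h-2r$, $y^2=h-2$. For this vector
$\mu=2(a-b)^2$ and $d^2=-2(a-1)(b-1)$ are nonzero. The trace of the Hessian is
$(3+\lambda)\mu=(12+2h)x^2+(2h+12r)y^2$, which gives
\begin{equation}\label{l3}
\lambda_3=3+\frac{4(a+b)(a-1)(b-1)}{(a-b)^2}=1-\frac{2(h-2)(h-2r)}{h^2-4r}.
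\end{equation}
When all three are defined and $\lambda_1,\lambda_2\ne1$, it follows that $\lambda_3\ne1$
and
\begin{equation}\label{rel}
\frac1{\lambda_1-1}+\frac1{\lambda_2-1}+\frac2{\lambda_3-1}=-1 .
\end{equation}
This is an instance of the relation of \cite{MP}.

\subsection{Admissible weights and frequencies}

We claim that the conditions $\lambda_i\in\Lambda$ force $(a,b)=(4,2)$ or
$(\frac14,\frac12)$. The elements of $\Lambda$ are nonnegative, and those smaller than $3$
are
\[
0,\qquad \tfrac7{72},\qquad \tfrac38,\qquad \tfrac{55}{72},\qquad 1 .
\]

Suppose first that $b=0$. If $a=1$, then $\lambda_1=\frac12\notin\Lambda$. If $a\neq1$,
then $\lambda_3=4/a-1\ge0$ gives $0<\lambda_1\le2$. So $a=2\lambda_1$ is one of
$\frac7{36},\frac34,\frac{55}{36},2$, and none of these is a rational square.

Hence $b>0$. We are now free to exchange the two blocks. This replaces $(a,b)$ by
$(1/a,1/b)$, swaps $\lambda_1$ with $\lambda_2$, and preserves $\lambda_3$.

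If $a=b$, we may take $a<1$. Then $a=\lambda_1$ is one of
$\frac7{72},\frac38,\frac{55}{72}$, again not a square. If one of $a,b$ equals $1$, we may
take the other smaller than $1$. Then $\frac12<\lambda_1<1$, so $\lambda_1=\frac{55}{72}$
and the other number is $\frac{19}{36}$. This gives
$\lambda_2=\frac{55}{38}\notin\Lambda$.

In all remaining cases $\lambda_3$ is defined, and $b=2\lambda_1-a$ is rational. Write the
ratio of the smaller to the larger of $a,b$ as $n_1/n_2$ in lowest terms, $n_1<n_2$. By
(\ref{l12}),
\begin{equation}\label{prod}
4\lambda_1\lambda_2=\frac{(n_1+n_2)^2}{n_1n_2}>4,
\end{equation}
and this fraction is also in lowest terms. We may assume $\lambda_1\ge\lambda_2$. Then
$\lambda_1>1$, and therefore $\lambda_1\geq3$.

If $\lambda_2>1$, the first two terms of (\ref{rel}) have a sum in $(0,1]$. This forces
$\lambda_3\le0$, hence $\lambda_3=0$ and $\lambda_1=\lambda_2=3$. Then $a=3\pm2\sqrt2$,
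which is irrational. If $\lambda_2=\frac{55}{72}$, Eqn.~(\ref{rel}) gives
\[
\frac1{\lambda_1-1}+\frac2{\lambda_3-1}=\frac{55}{17},
\]
whereas the left side is at most $\frac32$.

Three values of $\lambda_2$ are left. Put $\lambda_1=(j^2-9)/72$ in (\ref{prod}):
\begin{equation}\label{j}
j^2=9+\frac{18}{\lambda_2}\,\frac{(n_1+n_2)^2}{n_1n_2}.
\end{equation}

For $\lambda_2=1$ the product $n_1n_2$ must divide $18$. The coprime pairs and the values
of the right side of (\ref{j}) are
\[
\begin{array}{ccccccc}
(1,2)&(1,3)&(1,6)&(1,9)&(1,18)&(2,3)&(2,9)\\
90&105&156&209&370&84&130
\end{array}
\]
None of these values is a square.

For $\lambda_2=\frac7{72}$ we need $n_1n_2\mid1296=2^43^4$ and $7\mid n_1+n_2$. Modulo $7$
one has $2\equiv3^2$ and $-1\equiv3^3$, and $3$ has order six. This leaves
\[
\begin{array}{cccccc}
(1,6)&(1,27)&(1,48)&(1,216)&(3,4)&(8,27)\\
1521&5385&9270&40371&765&1059
\end{array}
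\]
The only square is $1521=39^2$. It gives $\lambda_1=21$ and $\{a,b\}=\{6,36\}$. But then
$\lambda_3=\frac{107}3$ by (\ref{l3}), and $72\lambda_3+9=2577$ is not a square.

For $\lambda_2=\frac38$ the product $n_1n_2$ divides $48$, and we find
\[
\begin{array}{ccccccc}
(1,2)&(1,3)&(1,4)&(1,6)&(1,8)&(1,12)&(1,16)\\
225&265&309&401&495&685&876\\[4pt]
(1,24)&(1,48)&(2,3)&(3,4)&(3,8)&(3,16)&\\
1259&2410&209&205&251&370&
\end{array}
\]
The only square is $225$. It gives $\lambda_1=3$ and $\{a,b\}=\{2,4\}$. Since $a$ is a
rational square, $(a,b)=(4,2)$. This proves the claim.

Because $\Omega\neq0$, some block has nonzero frequency. By the claim, every other block
then has nonzero frequency too, and so the claim applies to every pair of blocks. Any two
blocks thus have weights in the ratio $1:2$, which is impossible for three blocks. So there
are exactly two, with $k_2=2k_1$ and $\omega_2=\sqrt2\,\omega_1$ after relabelling. This is
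case (C), and the proof of the criterion is complete.

\section{Summary}

The static solvability found in \cite{TZ} is one entry in a list of three, and we have
proved this list complete for all $N$, all positive weights and all one-parameter isometry
groups of the reduced problem. For equal weights, a rotating or pulsating membrane is
integrable exactly when $\Omega^2$ is a multiple of the identity. Its general solution is
then given by (\ref{gen}), (\ref{cn}) and the circular orbits, and in $D\ge9$ it includes
infinitely many smooth tori. Unequal weights add a single case, with weights $1:2$,
frequencies $1:\sqrt2$ and the quartic integral (\ref{I}). That case was solved by
quadratures and not in closed form.

The negative part of the result concerns complete sets of rational integrals for the ansatz
(\ref{ans}). It does not exclude particular solutions in the other cases, and it makes no
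claim about membranes with fixed points of the $U(1)$ action along a whole axis, such as the
axially symmetric ones in $D=4$ studied in \cite{H2}.

\begin{thebibliography}{99}

\bibitem{H} J. Hoppe, \textit{U(1) invariant membranes and singularities},
Complex Anal. Oper. Theory 3 (2009) 419, {\tt arXiv:0805.4738}.

\bibitem{TZ} M. Trzetrzelewski, A. A. Zheltukhin, \textit{Exact solutions for U(1) globally
invariant membranes}, Phys. Lett. B679 (2009) 523, {\tt arXiv:0903.5062}.

\bibitem{ZT} A. A. Zheltukhin, M. Trzetrzelewski, \textit{U(1)-invariant membranes: the
geometric formulation, Abel and pendulum differential equations}, {\tt arXiv:0905.2095}.

\bibitem{Z} A. A. Zheltukhin, \textit{Toroidal p-branes, anharmonic oscillators and
(hyper)elliptic solutions}, {\tt arXiv:1106.4842};
\textit{On nonlinearity of p-brane dynamics}, {\tt arXiv:1203.4783}.

\bibitem{HN} J. Hoppe, H. Nicolai, \textit{Relativistic minimal surfaces},
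Phys. Lett. B196 (1987) 451.

\bibitem{AFP} M. Axenides, E. G. Floratos, L. Perivolaropoulos, \textit{Rotating toroidal
branes in supermembrane and matrix theory}, {\tt arXiv:hep-th/0206116}.

\bibitem{AHT} J. Arnlind, J. Hoppe, S. Theisen, \textit{Spinning membranes},
Phys. Lett. B599 (2004) 118.

\bibitem{BRR} J. Brugues, J. Rojo, J. G. Russo, \textit{Non-perturbative states in type II
superstring theory from classical spinning membranes}, {\tt arXiv:hep-th/0408174}.

\bibitem{KKI} H. Kozaki, T. Koike, H. Ishihara, \textit{Membranes with a symmetry of
cohomogeneity one}, {\tt arXiv:1410.6580}.

\bibitem{RDG} A. Ramani, B. Dorizzi, B. Grammaticos, \textit{Painlev\'e conjecture
revisited}, Phys. Rev. Lett. 49 (1982) 1539.

\bibitem{MR} J. J. Morales-Ruiz, J.-P. Ramis, \textit{Galoisian obstructions to
integrability of Hamiltonian systems}, Methods Appl. Anal. 8 (2001) 33;
\textit{A note on the non-integrability of some Hamiltonian systems with a homogeneous
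potential}, ibid. 113.

\bibitem{Zig} S. L. Ziglin, \textit{Branching of solutions and nonexistence of first
integrals in Hamiltonian mechanics I}, Funct. Anal. Appl. 16 (1982) 181.

\bibitem{MP} A. J. Maciejewski, M. Przybylska, \textit{Darboux points and integrability of
Hamiltonian systems with homogeneous polynomial potential},
J. Math. Phys. 46 (2005) 062901.

\bibitem{Hie} J. Hietarinta, \textit{Direct methods for the search of the second
invariant}, Phys. Rep. 147 (1987) 87.

\bibitem{MP2} A. J. Maciejewski, M. Przybylska, \textit{Differential Galois theory and
integrability}, {\tt arXiv:0912.1046}.

\bibitem{Kim} T. Kimura, \textit{On Riemann's equations which are solvable by quadratures},
Funkcial. Ekvac. 12 (1969) 269.

\bibitem{H2} J. Hoppe, \textit{Integrability in the dynamics of axially symmetric
membranes}, {\tt arXiv:2202.06955}.

\end{thebibliography}
\end{document}
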